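\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Zq}{\mathbb{Z}[q,q^{-1}]}
\newcommand{\UZ}{U_{\mathbb{Z},q}}
\newcommand{\Ue}{\bar U_q^{ev}}
\newcommand{\Uhat}[1]{(\bar U_q^{ev})\;\hat{}^{\;\hat\otimes #1}}
\newcommand{\tE}[1]{\tilde E^{(#1)}}
\newcommand{\tF}[1]{\tilde F^{(#1)}}
\newcommand{\act}{\triangleright}

\begin{document}
\title{A short proof of Suzuki's theorem on the universal $sl_2$ invariant of ribbon bottom tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
Suzuki showed that the universal $sl_2$ invariant of a $0$-framed ribbon bottom tangle lies in a completed tensor power of a small integral form $\Ue$ of $U_h(sl_2)$. We give a short, self-contained proof. The tangle is drawn so that each ribbon singularity is a clasp. The integrality and evenness required by the theorem can then be read off locally from the element $R_{21}R$, and no global count on the diagram is needed.

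\section{Introduction.}

The link invariants that Reshetikhin and Turaev \cite{RT} attach to the representations of a ribbon Hopf algebra all come from a single \textit{universal invariant} \cite{La,O}. Habiro \cite{H1,H2} developed this invariant for \textit{bottom tangles}. For the quantized enveloping algebra $U_h=U_h(sl_2)$, it assigns to an $n$-component bottom tangle $T$ an element $J_T\in U_h^{\hat\otimes n}$, whose quantum traces are the colored Jones polynomials of the closure of $T$.

Topological conditions on $T$ force $J_T$ into small subalgebras of $U_h^{\hat\otimes n}$, and so lead to divisibility properties of these polynomials. Habiro \cite{H2} treated algebraically-split tangles, and Suzuki treated ribbon \cite{S1}, boundary \cite{S2} and Brunnian \cite{S3} tangles. For the Jones polynomial of ribbon links, a divisibility theorem had been found by Eisermann \cite{Ei}. This paper concerns the ribbon case.

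\subsection{Main result.}
Let $\Ue\subset U_h$ be the $\Zq$-algebra generated by $K^{\pm2}$, $e$ and $f$, and let $\Uhat{n}$ be Suzuki's completion of its $n$th tensor power. The definitions are given in Section \ref{alg}. We give a new proof of the following theorem.

\begin{theorem}[Suzuki \cite{S1}]\label{main}
If $T$ is a $0$-framed ribbon bottom tangle with $n$ components, then $J_T\in\Uhat{n}$.
\end{theorem}

The idea is as follows. The tangle bounds small disks, the \textit{leaves}, tied to the bottom of the cube by bands, the \textit{stems}. A leaf carries an element of $U_h$, on which its stem acts by the adjoint action. We arrange that stems meet leaves only in clasps. Apart from Cartan factors, a clasp puts divided powers on the stem and an element of $\Ue$ on the leaf, and the action of divided powers preserves $\Ue$. Each Cartan factor has one leg on a stem, where it acts by a scalar. Its other leg therefore becomes a power of $K$, and at a clasp this power is even.

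We take as known only the standard formulas for the ribbon Hopf algebra $U_h$ and the isotopy invariance of $J_T$.

\subsection{Relation to earlier work.}
The only earlier proof that we know is that of \cite{S1}, and we keep its starting point. The description of ribbon disks by the adjoint action is due to Habiro \cite[Theorem 11.5]{H1} and was adapted to several components in \cite{S1}. The observation that the denominators of the $R$-matrix may be placed on either strand is taken from \cite{S1}. The rest of that proof is shortened or avoided in four ways.
\begin{itemize}
\item[(1)] In \cite[Section 4.3]{S1}, evenness is proved for all bottom tangles. The labels are slid to the ends of the strands, and the resulting powers of $K$ are counted using chessboard colorings and Reidemeister moves. We need only the two products in Lemma \ref{local}. The evenness of a single clasp can already be seen in the example in \cite[Section 4.2]{S1}. Our point is that, in a suitable diagram, nothing more is required.
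\item[(2)] In \cite[Section 5.2]{S1}, the Cartan factors, gathered into a product indexed by a linking matrix, are removed by induction on that matrix. We apply the same eigenvalue identity to each factor where it stands (Lemma \ref{cartan}), so no matrix appears. A similar device is used for the bands of a Seifert surface in \cite{GL}.
\item[(3)] In \cite[Section 5.3]{S1}, six families of ideals are compared in order to control the completion. We use only the family that defines it, together with a count of degrees (Lemma \ref{filt}).
\item[(4)] The stability of $\Ue$ under the adjoint action is proved in \cite[Proposition 3.2]{S1}, on a suggestion of Habiro, by closed formulas on a PBW basis. We check it on four generators. This reduction is a standard one; see \cite{HL,LTV} for stability results in higher rank.
\end{itemize}

\subsection{Organization of the paper.}
Section \ref{top} constructs the diagrams, and Section \ref{alg} contains the algebra. Section \ref{inv} expresses $J_T$ through the adjoint action. Theorem \ref{main} is proved in Section \ref{pf}, and Section \ref{ex} gives an example.

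\section{Bottom tangles and ribbon bottom tangles.}\label{top}

\subsection{Bottom tangles.}
Fix disjoint segments $\gamma_1,\dots,\gamma_n$, in this order from left to right, on a line in the bottom face of the cube $[0,1]^3$. A \textit{bottom tangle} is a framed tangle $T=T_1\cup\dots\cup T_n$ in the cube in which $T_i$ is an arc from the right end of $\gamma_i$ to its left end. Its \textit{closure} is the link with components $T_i\cup\gamma_i$. Diagrams carry the blackboard framing, and $T$ is \textit{$0$-framed} if each $T_i$ has writhe $0$.

We call $T$ \textit{ribbon} if its closure bounds \textit{ribbon disks}. This means that it bounds an immersion $\varphi\colon\Sigma\to S^3$ of a disjoint union of $n$ disks, whose singularities are disjoint arcs of transverse double points, each with two preimages: a \textit{slit} in the interior of $\Sigma$, and a properly embedded arc.

\subsection{Leaf diagrams.}
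\begin{definition}
A \textit{leaf diagram} $P$ consists of disjoint round disks in a rectangle, called \textit{leaves}, with boundaries oriented counterclockwise, and of one oriented arc for each leaf, called its \textit{stem}. The stem starts downward from the lowest point of its leaf, and ends, pointing downward, in the interior of some $\gamma_i$. We require the following.
\begin{itemize}
\item[(i)] At each crossing of stems, both strands point downward.
\item[(ii)] Apart from their initial points, stems meet leaves only in \textit{clasps}. A clasp is a positive or negative full twist of two downward strands, of which the left one is part of a stem and the right one is part of the left side of a leaf (Figure \ref{fig}).
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,thick,over/.style={preaction={draw=white,line width=5pt}}]
\draw (-1.5,1.3) .. controls (-1.5,.5) and (-.45,.5) .. (-.45,0);
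\draw[over] (0,0) circle (.9);
\draw[over] (-.45,0) .. controls (-.45,-.5) and (-1.5,-.5) .. (-1.5,-1.3);
\draw[->] (-1.5,-1.3) -- (-1.5,-1.7);
\draw[->] (0,-.9) -- (0,-1.7);
\draw[->] (.05,.9) -- (-.05,.9);
\node at (.25,0) {leaf};
\node[right] at (0,-1.35) {its stem};
\node[left] at (-1.5,1) {a stem};
\end{tikzpicture}
\caption{A positive clasp. Switching both crossings gives a negative clasp.}\label{fig}
\end{figure}

Number the stems $1,\dots,k$ by their endpoints from left to right, number the leaves accordingly, and let $N_i$ be the number of stems ending on $\gamma_i$. Thicken each stem to a flat band and each $\gamma_i$ to a thin half-disk. The boundary of the resulting surface, leaves included, with the $\gamma_i$ removed, is a bottom tangle $T(P)$. It is $0$-framed, since a strand that crosses a band meets its two edges with opposite signs.

\begin{proposition}\label{leaf}
Every $0$-framed ribbon bottom tangle $T$ is isotopic to $T(P)$ for some leaf diagram $P$.
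\end{proposition}

\begin{proof}
We may ignore framings, since $T$ and $T(P)$ are both $0$-framed.

First we find ribbon disks in the cube, as in \cite[Section 2.2]{S1}. Push the closure of $T$ up into the interior of the cube, and call it $L$. Then $T$ is recovered by pulling a finger of $L$ down to each $\gamma_i$ along a vertical segment $a_i$. Choose ribbon disks for $L$ in the interior of the cube. We may assume that they extend upward from $L$ at the top of each $a_i$, and that elsewhere they meet $a_i$ transversely in nonsingular points. Attach a thin strip along each $a_i$. Each intersection point becomes a new ribbon singularity. We obtain ribbon disks $\varphi\colon\Sigma\to[0,1]^3$, bounded by the $T_i\cup\gamma_i$, which meet the boundary of the cube only in the $\gamma_i$.

Next, surround the slits by disjoint small disks in $\Sigma$ that miss the proper arcs. These will be the leaves. Join them to the $\gamma_i$ by disjoint arcs in $\Sigma$ that are transverse to the proper arcs and do not meet the leaves again. Let $\Sigma'$ be the union of the leaves, thin bands along these arcs, and thin half-disks along the $\gamma_i$. The closure of $\Sigma\setminus\Sigma'$ consists of $n$ disks. They contain no slits, so $\varphi$ embeds them disjointly. Sliding $T$ across them replaces $\Sigma$ by $\Sigma'$. The only singularities left are bands passing through leaves.

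Finally, isotope the leaves to small round disks, parallel to the plane of projection and facing up. Each passage of a band through a leaf can be moved to the left side of that leaf and made into a clasp, whose sign is determined by the direction of the passage. Push the other parts of the bands away from the leaves in the projection. Since $\Sigma'$ is oriented and both ends of each band face up, each band has a whole number of full twists, which we exchange for curls. Rotating the crossings of stems then gives condition (i).
\end{proof}

\section{The quantized enveloping algebra $U_h$ and its subalgebras.}\label{alg}
Our conventions are those of \cite{H2,S1}. Put $v=\exp(h/2)$, $q=v^2$, and
\[
\{i\}_q=q^i-1,\qquad \{i\}_{q,m}=\{i\}_q\{i-1\}_q\cdots\{i-m+1\}_q,\qquad \{m\}_q!=\{m\}_{q,m}
\]
for $i\in\mathbb Z$, $m\ge0$. The quotient $\{i\}_{q,m}/\{m\}_q!$ is a $q$-binomial coefficient, so it lies in $\Zq$. We write $x\doteq y$ if $x=\pm q^jy$ for some $j\in\mathbb Z$.

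\subsection{The algebras $U_h$, $\UZ$ and $\Ue$.}
The $h$-adically complete $\mathbb Q[[h]]$-algebra $U_h$ has generators $H,E,F$ and relations
\[
[H,E]=2E,\qquad [H,F]=-2F,\qquad [E,F]=\frac{K-K^{-1}}{v-v^{-1}},\qquad\text{where } K=v^H.
\]
It is topologically graded by $|E|=1$, $|F|=-1$, $|H|=0$. For homogeneous $x$ we have $[H,x]=2|x|x$ and $Kx=q^{|x|}xK$. Put
\[
e=(v-v^{-1})E,\quad f=(q-1)FK,\quad \tE m=\frac{e^m}{\{m\}_q!},\quad \tF m=\frac{q^{m(m-1)/2}f^m}{\{m\}_q!}.
\]
All of these lie in $U_h$, and $e,f\in hU_h$. The third relation becomes
\begin{equation}\label{ef}
ef-q^{-1}fe=\{1\}_q(K^2-1).
\end{equation}
In the Hopf algebra structure of $U_h$, the element $H$ is primitive, and for $y=e,f$ we have $\Delta(y)=y\otimes1+K\otimes y$ and $S(y)=-K^{-1}y$. The $q$-binomial theorem gives
\begin{equation}\label{cop}
\Delta(Y^{(m)})=\sum_{j=0}^mY^{(m-j)}K^j\otimes Y^{(j)}\qquad(Y=\tilde E,\tilde F).
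\end{equation}

Let $\UZ$ be the $\Zq$-algebra generated by $K^{\pm1}$ and all $\tE m$, $\tF m$. By (\ref{cop}), it is closed under $\Delta$. Let $\Ue\subset\UZ$ be the $\Zq$-algebra generated by $K^{\pm2}$, $e$, $f$. It is spanned by the products of these four generators, which we call \textit{monomials}.

Put $D=\exp(\frac h4H\otimes H)$. The universal $R$-matrix and its inverse are $R^{\pm1}=\sum_{m\ge0}R^\pm_m$, where
\begin{align}
R_m^+&=q^{m(m-1)/2}D(\tF mK^{-m}\otimes e^m)\doteq D(f^mK^{-m}\otimes\tE m),\label{Rp}\\
R_m^-&=(-1)^mD^{-1}(\tF m\otimes K^{-m}e^m)\doteq D^{-1}(f^m\otimes K^{-m}\tE m).\label{Rm}
\end{align}
The second forms are obtained by moving the denominator $\{m\}_q!$ across the tensor sign. We have
\begin{equation}\label{qt}
(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},
\end{equation}
and, for homogeneous $x$ and $y$,
\begin{equation}\label{D}
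(x\otimes y)D^{\pm1}\doteq D^{\pm1}(K^{\mp|y|}x\otimes K^{\mp|x|}y).
\end{equation}

\subsection{Adjoint action.}
Write $\Delta(u)=\sum u'\otimes u''$ and $u\act x=\sum u'xS(u'')$. This action adds degrees and satisfies
\begin{equation}\label{leib}
u\act(x_1x_2)=\sum(u'\act x_1)(u''\act x_2).
\end{equation}
For homogeneous $x$ and $y=e,f$, we have
\[
H\act x=2|x|x,\qquad K\act x=q^{|x|}x,\qquad y\act x=yx-q^{|x|}xy.
\]

\begin{proposition}\label{stable}
We have $\UZ\act\Ue\subset\Ue$.
\end{proposition}

\begin{proof}
The elements $K^{\pm1}$ multiply monomials by powers of $q$. For the divided powers, (\ref{cop}), (\ref{leib}) and induction on the length of a monomial reduce the claim to
\[
y^m\act x\in\{m\}_q!\,\Ue\qquad\text{for } y\in\{e,f\},\ x\in\{K^{2},K^{-2},e,f\},\ m\geq1.
\]
For $a\in\mathbb Z$ and $b\ge0$ we have $y\act K^ay^b\doteq\{a+b\}_qK^ay^{b+1}$, and hence
\begin{equation}\label{power}
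y^m\act K^ay^b\doteq\{a+b+m-1\}_{q,m}\,K^ay^{b+m}.
\end{equation}
This settles $x=K^{\pm2}$ and $x=y$. In the remaining case $\{x,y\}=\{e,f\}$, and (\ref{ef}) gives $y\act x\doteq\{1\}_q(K^2-1)$. This settles $m=1$. For $m\ge2$, it follows from (\ref{power}) that
\[
y^m\act x\doteq\{1\}_q\,(y^{m-1}\act K^2)\doteq\{m\}_q!\,K^2y^{m-1}.\qedhere
\]
\end{proof}

\subsection{The completion $\Uhat n$.}
For $p\ge0$, let $C_p$ be the two-sided ideal of $\Ue$ generated by the elements
\[
(u\tE m)\act x\qquad(u\in\UZ,\ m\ge p,\ x\in\Ue).
\]
These ideals decrease as $p$ increases.

\begin{lemma}\label{filt}
For $p\geq 0$, we have
\[
\mathrm{(i)}\ \ \UZ\act C_p\subset C_p,\qquad \mathrm{(ii)}\ \ e^{p+1}\in C_p,\qquad \mathrm{(iii)}\ \ C_{2p}\subset h^pU_h.
\]
\end{lemma}

\begin{proof}
The set of generators of $C_p$ is stable under $\UZ$, so (i) follows from (\ref{leib}) and Proposition \ref{stable}. By (\ref{power}) we have $\tE p\act e\doteq e^{p+1}$, which gives (ii).

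For (iii), note that an element of $\Ue$ of degree $\ge p$ or $\le-p$ lies in $h^pU_h$, because it is a combination of monomials with at least $p$ factors $e$ or $f$. Let $x$ be a monomial and let $m\ge2p$. The elements $x$ and $\tE m\act x$ lie in $\Ue$ and their degrees differ by $m$, so one of them lies in $h^pU_h$. As $h^pU_h$ is an ideal of $U_h$, it contains $(u\tE m)\act x$ in both cases.
\end{proof}

For $n\ge1$, put
\[
C_p^{(n)}=\sum_{i=1}^n(\Ue)^{\otimes(i-1)}\otimes C_p\otimes(\Ue)^{\otimes(n-i)}.
\]
By Lemma \ref{filt}(iii), there is a natural map
\begin{equation}\label{lim}
\varprojlim_p\ (\Ue)^{\otimes n}/C_p^{(n)}\longrightarrow U_h^{\hat\otimes n}.
\end{equation}
Its image is the algebra $\Uhat n$ of \cite[Section 5.4]{S1}. For $n=0$ this algebra is $\Zq$, and Theorem \ref{main} is trivial.

\section{The universal $sl_2$ invariant of bottom tangles.}\label{inv}

\subsection{Definition.}
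Take a diagram of $T$ composed of vertical strands, crossings, caps and cups, and label it as follows.
\begin{itemize}
\item A crossing of two downward strands gets $R^{\pm1}$ according to its sign, with the first tensor factor on the under strand and the second on the over strand.
\item Any other crossing is labeled as if both strands pointed downward, and then $S$ is applied to the label on each upward strand.
\item A cap traversed from left to right gets $K$, and such a cup gets $K^{-1}$. Caps and cups traversed from right to left get no label.
\end{itemize}
Follow each $T_i$ against its orientation and multiply its labels from left to right. The tensor product of the $n$ results, summed over the terms of the $R$-matrices, is $J_T$. It depends only on the isotopy class of $T$ \cite{O,H1}.

\subsection{The invariant of a leaf diagram.}
Apply the same rules to the stems and the boundaries of the leaves of a leaf diagram $P$. The two crossings of a positive (resp.\ negative) clasp together give
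\[
R_{21}R\qquad(\text{resp. }R^{-1}R_{21}^{-1}),
\]
with the first tensor factor on the stem and the second on the leaf. A leaf has no other labels. Let $u_j$ and $z_j$ be the products of the labels on the $j$th stem and on the $j$th leaf, each read against the orientation. Let $\mu\colon U_h^{\hat\otimes k}\to U_h^{\hat\otimes n}$ multiply together the first $N_1$ tensor factors, then the next $N_2$, and so on. An empty product is $1$.

\begin{proposition}\label{formula}
With the sum taken over the terms of the $R$-matrices, we have
\begin{equation}\label{JP}
J_{T(P)}=\mu\Big(\sum(u_1\act z_1)\otimes\dots\otimes(u_k\act z_k)\Big).
\end{equation}
\end{proposition}

\begin{proof}
One edge of each band is oriented like the stem, and the other edge oppositely. We claim that thickening replaces each label $x$ on a stem by $x'$ on the first edge and $S(x'')$ on the second. At a crossing, where the stem points downward, this is (\ref{qt}) together with the rule for upward strands. A piece of stem between consecutive crossings or endpoints begins and ends pointing downward, so it has as many caps as cups. Hence, if the product of its labels is $K^\rho$, the first edge receives $K^\rho$ and the second receives $K^{-\rho}=S(K^\rho)$. This proves the claim.

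Let $u_j=x_1\cdots x_r$ be the product of the labels on the $j$th stem. Against the orientation of $T(P)$, we follow the first edge to the leaf, go round the leaf, and return along the second edge. We read
\[
\sum x_1'\cdots x_r'\,z_j\,S(x_r'')\cdots S(x_1'')=u_j\act z_j.
\]
Consecutive bands on the same $\gamma_i$ are joined by cups oriented from right to left, so these elements are simply multiplied in order.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{pf}
By Proposition \ref{leaf}, we may assume that $T=T(P)$. A \textit{state} $s$ assigns an integer $s(c)\ge0$ to each crossing $c$ of $P$, including both crossings of each clasp. Let $X_s$ be the sum inside $\mu$ in (\ref{JP}), with the $R^{\pm1}$ at each crossing $c$ replaced by $R^\pm_{s(c)}$. Since $R_m^\pm$ is divisible by $h^m$, we have
\begin{equation}\label{sum}
J_T=\sum_s\mu(X_s)
\end{equation}
in the $h$-adic topology. We fix $s$, examine its labels, and then remove the Cartan factors.

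\begin{lemma}\label{local}
There are homogeneous $x$ and $y$, depending on the crossing or clasp, for which the following hold.
\begin{itemize}
\item[\textup{(i)}] A crossing of stems with value $m$ has label $D^{\pm1}(x\otimes y)$, where $x\in\UZ$ and $y\in\UZ\tE m$.
\item[\textup{(ii)}] Suppose that a clasp has value $l$ where the stem is on top and $m$ where the leaf is on top. Then it has label $D^{\pm2}(x\otimes y)$, where $x\in\UZ\tE l\UZ$ and $y\in\Ue e^m\Ue$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the second form of (\ref{Rp}) and (\ref{Rm}). For (ii), put both denominators on the stem and use (\ref{D}):
\begin{align*}
(R_l^+)_{21}R_m^+&\doteq D(\tE l\otimes f^lK^{-l})\,D(\tF mK^{-m}\otimes e^m)\\
&\doteq D^2(K^{l-m}\tE l\tF m\otimes K^{-2l}f^le^m),\\[2pt]
R_m^-(R_l^-)_{21}&\doteq D^{-1}(\tF m\otimes K^{-m}e^m)\,D^{-1}(K^{-l}\tE l\otimes f^l)\\
&\doteq D^{-2}(K^{m-l}\tF m\tE l\otimes K^{-2m}e^mf^l).\qedhere
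\end{align*}
\end{proof}

\begin{lemma}\label{cartan}
Each factor $D^a$ in Lemma \ref{local} can be replaced by $1\otimes K^{ad}$, for an integer $d$ depending on the factor, so that $X_s$ is unchanged when all the replacements are made.
\end{lemma}

\begin{proof}
Expand each of these finitely many factors as
\[
D^a=\sum_{r\ge0}\frac1{r!}\,H^r\otimes\Big(\frac{ahH}4\Big)^r.
\]
In a term of the resulting multiple series, all labels are homogeneous, and their degrees do not depend on the exponents $r$. The first leg $H^r$ of any one factor lies on a stem, say $u_j=w_1H^rw_2$. In $u_j\act z_j$ it is therefore applied to $w_2\act z_j$. This element is homogeneous of degree $d=|w_2|+|z_j|$, which is independent of all the exponents. So $H^r$ may be replaced by the scalar $(2d)^r$. After doing this for every factor, we can sum over each exponent separately. The second leg of $D^a$ becomes
\[
\sum_{r\ge0}\frac{(2d)^r}{r!}\Big(\frac{ahH}4\Big)^r=K^{ad}.\qedhere
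\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Make the replacements of Lemma \ref{cartan}, and let $\tilde u_j$ and $\tilde z_j$ be the new products of labels. Then
\[
X_s=(\tilde u_1\act\tilde z_1)\otimes\dots\otimes(\tilde u_k\act\tilde z_k).
\]
By Lemma \ref{local}, we have $\tilde u_j\in\UZ$. We also have $\tilde z_j\in\Ue$, because a leg of $D^a$ lies on a leaf only when $a=\pm2$. By Proposition \ref{stable}, every $\tilde u_j\act\tilde z_j$ lies in $\Ue$. Thus $\mu(X_s)\in(\Ue)^{\otimes n}$.

Suppose that $s$ takes a value $m>p$. By Lemma \ref{local}, there is a $j$ with
\[
\tilde u_j\in\UZ\tE m\UZ\qquad\text{or}\qquad\tilde z_j\in\Ue e^m\Ue.
\]
In the first case, $\tilde u_j\act\tilde z_j\in C_p$ by Proposition \ref{stable} and the definition of $C_p$. In the second case, the same holds by Lemma \ref{filt}(i) and (ii). Since $C_p$ is an ideal, $\mu(X_s)\in C_p^{(n)}$.

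For each $p$, only finitely many states have all their values at most $p$. The series (\ref{sum}) therefore defines an element of the inverse limit in (\ref{lim}), and the image of this element is $J_T$. Hence $J_T\in\Uhat n$.
\end{proof}

\section{An example.}\label{ex}
Let $P$ have one leaf, whose stem runs once round it counterclockwise, forms a positive clasp with it, and descends to the bottom. The stem carries one label $K^{-1}$, from its cup. If $R_{21}R=\sum c_1\otimes c_2$, then (\ref{JP}) reads
\[
J_{T(P)}=\sum(c_1K^{-1})\act c_2.
\]
Here the second leg of $D^2$ is part of the element on which the first leg acts, a situation that Lemma \ref{cartan} allows. In every state $d=0$, so $D^2$ can be erased. The states $(l,m)=(0,0)$, $(0,1)$ and $(1,0)$ contribute
\[
1,\qquad q^{-1}(1-K^2),\qquad q^{-1}\big(1-K^{-2}+(q+1)K^{-2}ef\big),
\]
each of which lies in $\Ue$. The last two cancel modulo $h^2$, and all other states contribute multiples of $h^2$. This agrees with the fact that a ribbon disk with only one singularity bounds the unknot.

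\end{document}
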